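\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A short proof that Craig interpolation fails\\ in bi-intuitionistic predicate logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.} Olkhovikov and Badia proved that bi-intuitionistic predicate logic does not have the Craig Interpolation Property: a valid implication due to Mints has no interpolant, even when co-implication is available. We give a short, self-contained proof of their theorem. The worlds of our two models are the finite modifications of the sequences $012012\ldots$ and $020202\ldots$, ordered pointwise, and a single induction on formulas shows that all these worlds agree on the sentences of the shared vocabulary. The same argument shows that Mints's implication has no deductive interpolant for global consequence either.
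\end{quote}
\begin{quote}
{\bf Keywords.} bi-intuitionistic predicate logic, constant domains, Craig interpolation, deductive interpolation
\end{quote}

\section{Introduction}

Bi-intuitionistic logic, developed by Rauszer in the 1970s, extends intuitionistic logic by a connective $\ll$, called co-implication, which looks down the order of a Kripke model as $\to$ looks up it. Its propositional part has Craig interpolation, by a theorem of Kowalski and Ono \cite{ko}. Its predicate version $\mathsf{QBIL}$, interpreted over models with constant domains, does not. This was shown by Olkhovikov and Badia \cite{ob}, using the implication $\phi\to\psi$ where
\begin{align*}
\phi&:=\forall x\exists y(P(y)\wedge(Q(y)\to R(x)))\wedge\neg\forall xR(x),\\
\psi&:=\forall x(P(x)\to(Q(x)\vee S))\to S.
\end{align*}
The implication was devised by Mints. With it, Mints, Olkhovikov and Urquhart \cite{mou} had earlier refuted interpolation for the $\ll$-free fragment $\mathsf{CD}$, the intuitionistic logic of constant domains.

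The purpose of this note is to give a simpler proof of the theorem of \cite{ob}, for the same implication. The proofs in \cite{mou} and \cite{ob} are the only ones we know for $\mathsf{CD}$ and $\mathsf{QBIL}$. Both take as worlds certain partitions of the natural numbers into three blocks, and both construct a back-and-forth relation between two models. In \cite{ob} this requires a specially restricted accessibility relation and four constructions of matching worlds, each verified through eight claims.

We keep from these papers the three-valued worlds, their ordering, and the way quantifiers are matched, but we change the set of worlds. Each of our models consists of one world and all its finite modifications. A matching world is then always obtained by copying finitely many values, and the argument reduces to one short induction (Lemma \ref{L:transfer}). Models made of finite variants of given worlds, and permutation arguments about them, go back at least to Fine's refutation of interpolation for quantified $\mathsf{S5}$ \cite{fine}. Remark 1 gives a closer comparison with \cite{mou,ob}. No result of these papers is assumed.

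The proof also yields more than the failure of Craig interpolation. Since $\phi$ holds at every world of our first model, even the weaker, deductive form of interpolation fails.\footnote{In the introduction of \cite{ob}, deductive interpolation for the predicate logic is attributed to Rauszer \cite{ra}. In the semantic form in which it is stated there, that property is refuted by Theorem \ref{T:main}. We have not examined Rauszer's own formulation or argument.}

We fix the language and its semantics in \S\ref{S:prelim}, prove the theorem in \S\ref{S:main}, and comment on the reach of the method in \S\ref{S:con}.

\section{Preliminaries and notation}\label{S:prelim}

\subsection{The first-order language}

We write $\omega=\{0,1,2,\ldots\}$. A \emph{signature} is a set of predicate letters, possibly including $0$-ary ones.\footnote{Allowing individual constants, as in \cite{ob}, makes no difference: none occurs in $\phi$ or $\psi$, so none may occur in an interpolant.} Formulas are built from atoms, $\bot$ and $\top$ by means of $\wedge,\vee,\to,\ll,\forall,\exists$, and $\neg\alpha$ stands for $\alpha\to\bot$. A \emph{sentence with parameters from} a set $F$ is a closed formula in which elements of $F$ may occur as names of themselves. A \emph{sentence}, without qualification, has no parameters.

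\subsection{Semantics}

A \emph{model} $\mathcal M=(W,\le,D,V)$ consists of a non-empty preordered set $(W,\le)$ of worlds, a non-empty domain $D$, and a set $V(P,w)\subseteq D^n$ for each $n$-ary letter $P$ of the signature and each $w\in W$. We require \emph{monotonicity}: $w\le v$ implies $V(P,w)\subseteq V(P,v)$. Truth of sentences with parameters from $D$ is defined by the classical clauses for $\bot,\top,\wedge,\vee$, together with:
\begin{align*}
w\models P(\bar a)&\iff \bar a\in V(P,w);\\
w\models\alpha\to\beta&\iff \text{every $v\ge w$ with $v\models\alpha$ has $v\models\beta$};\\
w\models\alpha\ll\beta&\iff \text{some $v\le w$ has $v\models\alpha$ and $v\not\models\beta$};\\
w\models\forall x\,\alpha(x)&\iff w\models\alpha(a)\text{ for all }a\in D;\\
w\models\exists x\,\alpha(x)&\iff w\models\alpha(a)\text{ for some }a\in D.
\end{align*}
Interpreting additional letters does not affect the truth of sentences in which they do not occur.

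A sentence $\alpha$ holds \emph{throughout} a model if it is true at all its worlds. It is \emph{valid} in $\mathsf{QBIL}$, written $\models\alpha$, if it holds throughout every model. We write $\alpha\models^g\beta$ (\emph{global consequence}) if $\beta$ holds throughout every model throughout which $\alpha$ holds. As $\le$ is reflexive, $\models\alpha\to\beta$ implies $\alpha\models^g\beta$.

\subsection{Automorphisms}

An \emph{automorphism} of $\mathcal M$ is a pair $(g,\pi)$, where $g$ is an automorphism of $(W,\le)$, $\pi$ is a permutation of $D$, and $\bar a\in V(P,w)\Leftrightarrow\pi(\bar a)\in V(P,g(w))$ for all $P$, $w$ and $\bar a$. Truth is defined from $\le$, $D$ and $V$ alone, so we have the usual invariance under isomorphism: for every formula $\alpha(\bar x)$ without parameters,
\begin{equation}\label{E:aut}
w\models\alpha(\bar a)\iff g(w)\models\alpha(\pi(\bar a)).
\end{equation}

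\section{Failure of interpolation}\label{S:main}

\subsection{Interpolants and Mints's implication}

An \emph{interpolant} for an implication $\alpha\to\beta$ between sentences is a sentence $\theta$, built from the letters common to $\alpha$ and $\beta$, such that $\models\alpha\to\theta$ and $\models\theta\to\beta$. The \emph{Craig Interpolation Property} (CIP) says that every valid implication has an interpolant. If we ask only that $\alpha\models^g\theta$ and $\theta\models^g\beta$, we call $\theta$ a \emph{deductive interpolant}. Every interpolant is a deductive interpolant.

From now on $\phi$ and $\psi$ are the sentences displayed in the introduction, and $\Sigma=\{P,Q\}$ is their common signature. The first lemma is from \cite{mou}; we include its proof.

\begin{lemma}\label{L:valid}
$\models\phi\to\psi$.
\end{lemma}
\begin{proof}
Suppose that $w\models\phi$, $v\ge w$ and $v\models\forall x(P(x)\to(Q(x)\vee S))$. We must show that $v\models S$. By the second conjunct of $\phi$, there is an $a$ with $v\not\models R(a)$. By the first, there is a $b$ with $w\models P(b)\wedge(Q(b)\to R(a))$. Then $v\models P(b)$ and $v\not\models Q(b)$, so $v\models S$.
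\end{proof}

\subsection{Two models and the refutation of CIP}

\begin{definition}\label{D:models}
Let $t_1,t_2:\omega\to\{0,1,2\}$ be the periodic sequences
\[
t_1=0,1,2,0,1,2,\ldots\qquad\text{and}\qquad t_2=0,2,0,2,0,2,\ldots
\]
For $i\in\{1,2\}$, let $W_i$ be the set of all $u:\omega\to\{0,1,2\}$ that differ from $t_i$ in only finitely many places. The $\Sigma$-model $\mathcal M_i$ has the set of worlds $W_i$, ordered pointwise, the domain $\omega$, and the valuation
\[
u\models P(a)\iff u(a)\ge1,\qquad\qquad u\models Q(a)\iff u(a)=2.
\]
\end{definition}

This valuation is clearly monotone. The sets $W_1$ and $W_2$ are disjoint, so a world determines the model it belongs to. We first interpret the two remaining letters.

\begin{lemma}\label{L:expand}
Expand $\mathcal M_1$ to $\mathcal M_1'$ and $\mathcal M_2$ to $\mathcal M_2'$ by setting
\begin{align*}
u\models R(a)&\iff u(b)>t_1(b)\text{ for some }b\ge a &&(u\in W_1),\\
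u\models S&\iff u(b)>t_2(b)\text{ for some }b &&(u\in W_2).
\end{align*}
Then $\phi$ holds throughout $\mathcal M_1'$, and $\psi$ fails at the world $t_2$ of $\mathcal M_2'$.
\end{lemma}
\begin{proof}
Both conditions are monotone in $u$, so they do define models.

Every $u\in W_1$ agrees with $t_1$ from some point $a$ onwards, and then $u\not\models R(a)$. Hence $\neg\forall xR(x)$ holds throughout $\mathcal M_1'$. Next, given any $u\in W_1$ and $a\in\omega$, choose $b\ge a$ with $u(b)=t_1(b)=1$. If $v\models Q(b)$, then $v(b)=2>t_1(b)$, so $v\models R(a)$. Thus $u\models P(b)\wedge(Q(b)\to R(a))$, and the first conjunct of $\phi$ is true at $u$ as well.

In $\mathcal M_2'$, suppose that $u\ge t_2$, $u\models P(a)$ and $u\not\models Q(a)$. Then $u(a)=1$. Since $t_2$ omits the value $1$, we have $u(a)>t_2(a)$, so $u\models S$. Therefore $t_2\models\forall x(P(x)\to(Q(x)\vee S))$, whereas $t_2\not\models S$.
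\end{proof}

It remains to see that no $\Sigma$-sentence separates $\mathcal M_1$ from $\mathcal M_2$. We use just two features of these models:
\begin{itemize}
\item[(A)] changing finitely many values of a world gives a world of the same model;
\item[(B)] every world takes each of the values $0$ and $2$ infinitely often.
\end{itemize}

\begin{lemma}\label{L:transfer}
Let $u,v\in W_1\cup W_2$, and let $F\subseteq\omega$ be a finite set such that $u(c)\le v(c)$ for all $c\in F$. If $\theta$ is a $\Sigma$-sentence with parameters from $F$ and $u\models\theta$, then $v\models\theta$.
\end{lemma}
\begin{proof}
We use induction on the number of connectives and quantifiers in $\theta$, for all $u$, $v$ and $F$ at once. Atoms, $\bot$, $\top$, $\wedge$ and $\vee$ are immediate. Note that the induction hypothesis applies in both directions to two worlds that agree on $F$.

\textit{Case 1}: $\theta=\alpha\to\beta$. Let $v'\ge v$ and $v'\models\alpha$. Let $u'$ agree with $v'$ on $F$ and with $u$ elsewhere. By (A), $u'$ is a world of the same model as $u$, and $u'\ge u$ because $v'\ge v\ge u$ on $F$. The induction hypothesis gives $u'\models\alpha$. Hence $u'\models\beta$, and the induction hypothesis gives $v'\models\beta$.

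\textit{Case 2}: $\theta=\alpha\ll\beta$. Take $u'\le u$ with $u'\models\alpha$ and $u'\not\models\beta$. Let $v'$ agree with $u'$ on $F$ and with $v$ elsewhere. By (A), $v'$ is a world of the same model as $v$, and $v'\le v$ because $u'\le u\le v$ on $F$. The induction hypothesis gives $v'\models\alpha$ and $v'\not\models\beta$.

When $\theta$ is $\exists x\,\alpha(x)$ or $\forall x\,\alpha(x)$, we first observe:
\begin{equation}\label{E:swap}
\text{if $a,b\notin F$, $u(a)\le v(b)$ and $u\models\alpha(a)$, then $v\models\alpha(b)$.}
\end{equation}
Indeed, let $\tau$ be the permutation of $\omega$ that exchanges $a$ and $b$ and fixes everything else. By (A), $w\mapsto w\circ\tau$ permutes the worlds of the model containing $u$. Together with $\tau$ it is an automorphism, since the order is pointwise and $(w\circ\tau)(\tau(c))=w(c)$. As $\tau$ fixes $F$ pointwise, \eqref{E:aut} gives $u\circ\tau\models\alpha(b)$. Moreover $u\circ\tau\le v$ on $F\cup\{b\}$, so $v\models\alpha(b)$ by the induction hypothesis.

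\textit{Case 3}: $\theta=\exists x\,\alpha(x)$. Take $a$ with $u\models\alpha(a)$. If $a\in F$, the induction hypothesis gives $v\models\alpha(a)$. Otherwise use (B) to choose $b\notin F$ with $v(b)=2$. Then $v\models\alpha(b)$ by \eqref{E:swap}.

\textit{Case 4}: $\theta=\forall x\,\alpha(x)$. Let $b\in\omega$. If $b\in F$, the induction hypothesis gives $v\models\alpha(b)$. Otherwise use (B) to choose $a\notin F$ with $u(a)=0$. Since $u\models\alpha(a)$, we get $v\models\alpha(b)$ by \eqref{E:swap}.
\end{proof}

\begin{theorem}\label{T:main}
$\mathsf{QBIL}$ does not have CIP. In fact, the valid implication $\phi\to\psi$ does not even have a deductive interpolant.
\end{theorem}
\begin{proof}
The implication is valid by Lemma \ref{L:valid}. Suppose that $\theta$ is a $\Sigma$-sentence with $\phi\models^g\theta$ and $\theta\models^g\psi$. By Lemma \ref{L:expand}, $\theta$ holds throughout $\mathcal M_1'$, and so throughout $\mathcal M_1$. By Lemma \ref{L:transfer} with $F=\emptyset$, it holds throughout $\mathcal M_2$, and so throughout $\mathcal M_2'$. Then $\psi$ holds throughout $\mathcal M_2'$, contrary to Lemma \ref{L:expand}.
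\end{proof}

\textbf{Remark 1}. A world $u$ can be read as the partition $(u^{-1}(2),u^{-1}(1),u^{-1}(0))$. Our order and our valuation of $P$ and $Q$ then become those of \cite{mou}, and $t_1,t_2$ become the two base points used there, up to a renaming of the domain. The hypothesis of Lemma \ref{L:transfer} is the back-and-forth relation of \cite{mou,ob} restricted to identical tuples, and the choices of the values $2$ and $0$ in Cases 3 and 4 also come from those papers.

The saving lies in the choice of worlds. In \cite{mou,ob} the middle block must be empty or infinite. So (A) fails, and at a world with empty middle block the matching world has to be made by splitting an infinite block. Moreover, \cite{ob} admits all such partitions as worlds, so an extra condition on accessibility is needed to keep $\neg\forall xR(x)$ true, and each construction must be checked against it. In our models, finite middle blocks are allowed, and $\neg\forall xR(x)$ is true because a world differs from $t_1$ only finitely.

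\textbf{Remark 2}. As in \cite{ob}, the result transfers to proof systems without a completeness theorem. From $\phi$ and the antecedent of $\psi$ one derives $\forall x(R(x)\vee S)$ intuitionistically. The axiom of constant domains gives $\forall xR(x)\vee S$, and $S$ follows. So $\phi\to\psi$ is provable and has no interpolant in any calculus, with or without $\ll$, that contains $\mathsf{CD}$ and is sound for the semantics above. In particular, we recover the theorem of \cite{mou}.

\section{Conclusion}\label{S:con}

The failure of interpolation in $\mathsf{QBIL}$, in both its Craig and its deductive form, comes down to one contrast. Mints's formulas are sensitive to whether a world takes the value $1$ infinitely often or never, while by Lemma \ref{L:transfer} the sentences in $P$ and $Q$ are not. Equality would not help an interpolant, since atoms $a=b$, read as identity, add only a trivial base case to that lemma.

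The method does not extend to linearly ordered frames, over which Mints's implication has an interpolant \cite{bgg}. Nor have we addressed the Beth definability property, which fails for $\mathsf{CD}$ \cite{beth} and was left open for $\mathsf{QBIL}$ in \cite{ob}.

\end{document}
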